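\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=brown,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Hd}{{\rm Hd}}
\newcommand{\Tl}{{\rm Tl}}
\newcommand{\wid}{{\rm wd}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\lest}{\leqslant}
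\newcommand{\gest}{\geqslant}
\newcommand{\mix}{\mathbin{\bar{\times}}}

\begin{document}

\title[Branching laws for metaplectic covers]{Projective restriction and branching laws for metaplectic covers of ${\rm GL}(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction of genuine representations from a tame $n$-fold Savin cover of $p$-adic $\GL(r+1)$ to the cover of $\GL(r)$. Put $n_\alpha=n/\gcd(n,2)$.

We show that all irreducible representations become projective on restriction if and only if $n_\alpha\gest 2r$. In this range the branching problem is solved for every pair of irreducible representations: the higher Ext groups vanish, and the multiplicity is the product of the two Whittaker dimensions. In arbitrary degree we prove the same law for standard modules, and a non-tempered Gan--Gross--Prasad criterion for products of segment representations.
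\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branching for a covering group is usually harder than for a linear group, because multiplicity one fails. Our theme is that it becomes easier again once the degree of the cover is large. The paper is laid out according to the following diagram:
\begin{equation} \label{PIC}
\begin{tikzcd}[column sep=large]
 & & {\rm Std} \\
w(\pi)\cdot w(\pi') \ar[r, dashed, no head] & \Ext^*_{\wt{G}_r}(\pi,\pi') \ar[ur, dashed, "\S 3"] \ar[r, dashed, "\S 4"] \ar[dr, dashed, "\S 5"'] & {\rm Irr} \\
 & & {\rm Seg}.
\end{tikzcd}
\end{equation}
Here
\begin{enumerate}
\item[(i)] $\pi$ and $\pi'$ are genuine representations of covers $\wt{G}_{r+1}\supset \wt{G}_r$ of general linear groups, and the branching problem asks for the groups in the middle of \eqref{PIC};
\item[(ii)] $w(\pi)$ is the Whittaker dimension of $\pi$, and $w(\pi)w(\pi')$ is the multiplicity for a pair in general position;
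\item[(iii)] ${\rm Std}$, ${\rm Irr}$ and ${\rm Seg}$ are the three classes that we treat: standard modules, all irreducible representations of a cover of large degree, and products of Zelevinsky's segment representations.
\end{enumerate}

Let $F$ be a $p$-adic field containing the group $\mu_n$ of all $n$-th roots of unity, where $p\nmid n$. Put $G_r=\GL_r(F)$ and $\nu=|\det|$. Let
$$\mu_n \hookrightarrow \wt{G}_r \twoheadrightarrow G_r$$
be Savin's $n$-fold cover (see \S \ref{SS:cov}), and set
$$n_\alpha:=n/\gcd(n,2).$$
We embed $\wt{G}_r$ in $\wt{G}_{r+1}$ as the upper left block. Fix an embedding $\iota:\mu_n\hookrightarrow\C^\times$. A smooth representation is genuine (resp.\ anti-genuine) if $\mu_n$ acts by $\iota$ (resp.\ $\iota^{-1}$). We write $\Irr_\iota(\wt{G}_r)$ for the set of classes of irreducible genuine representations, and take $\Ext$ in the category of smooth genuine representations. The upper unitriangular group $U_r$ lifts uniquely to $\wt{G}_r$. For a non-degenerate character $\psi$ of $U_r$ and $\pi$ of finite length, the number
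$$w(\pi):=\dim \pi_{U_r,\psi}$$
is finite \cite{KP,Pat1} and does not depend on $\psi$. We call $\pi$ generic if $w(\pi)>0$. In the branching problem we always assume $r\gest 1$.

For $n=1$ much is known. The multiplicity of an irreducible pair is at most one \cite{AGRS}. Prasad \cite{Pra} showed that the Euler--Poincar\'e characteristic of $\Ext^*_{G_r}(\pi,\pi')$ is $w(\pi)w(\pi')$. He conjectured that the higher Ext groups vanish for generic pairs, and Chan and Savin proved this \cite{CS2}. The non-tempered conjecture of Gan--Gross--Prasad \cite{GGP} was proved by Chan \cite{Ch2}, after work of M.~Gurevich \cite{Gur}, and Chan has since described all irreducible quotients \cite{Ch4}. For covers, branching problems were taken up by Patel \cite{Pat2} and Patel--Prasad \cite{PP} for the double cover of $\GL_2$. We know of no branching law in the literature for $(\wt{G}_{r+1},\wt{G}_r)$ in general rank and degree.

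In \S \ref{S:def} we give a condition under which a factor of an induced representation may be twisted without changing the Ext groups. It yields the following, in every degree.

\begin{thm}[Theorem \ref{T:std}] \label{T:M1}
Let $\pi$ be a genuine standard module of $\wt{G}_{r+1}$, and let $\pi'$ be the contragredient of an anti-genuine standard module of $\wt{G}_r$. Then
\begin{equation} \label{E:law}
\dim\Hom_{\wt{G}_r}(\pi,\pi')=w(\pi)\cdot w(\pi'), \qquad \Ext^i_{\wt{G}_r}(\pi,\pi')=0 \quad (i>0).
\end{equation}
\end{thm}

For $n=1$ this is due to Chan \cite{Ch3}. The idea of removing inducing factors one at a time comes from M{\oe}glin--Waldspurger \cite{MW} and Chan \cite{Ch2,Ch3}. The idea of using left and right derivatives together comes from \cite{CS2}.

Our main result, proved in \S \ref{S:stab}, has no counterpart for linear groups.

\begin{thm}[Theorem \ref{T:main}] \label{T:M2}
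The following are equivalent:
\begin{enumerate}
\item[(i)] $n_\alpha\gest 2r$;
\item[(ii)] every genuine representation of $\wt{G}_{r+1}$ of finite length is projective as a representation of $\wt{G}_r$;
\item[(iii)] $\Ext^i_{\wt{G}_r}(\pi,\pi')=0$ for all $i>0$, $\pi\in\Irr_\iota(\wt{G}_{r+1})$ and $\pi'\in\Irr_\iota(\wt{G}_r)$;
\item[(iv)] $\dim\Hom_{\wt{G}_r}(\pi,\pi')=w(\pi)w(\pi')$ for all such $\pi$ and $\pi'$.
\end{enumerate}
When they hold, every $\pi'\in\Irr_\iota(\wt{G}_r)$ is a quotient of every $\pi\in\Irr_\iota(\wt{G}_{r+1})$.
\end{thm}

No assumption of temperedness, unitarity or depth is made. For $n=1$, by contrast, the irreducible representations with projective restriction form a short list \cite{Ch1}. The reason for the difference is simple. Restriction involves the two twists $\nu^{1/2}$ and $\nu^{-1/2}$, whatever the degree, whereas the reducibility points of parabolic induction approach the unitary axis as the degree grows.

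For Iwahori-spherical representations, Gao--Gurevich--Karasiewicz \cite{GGK1,GGK2} identified $w(\pi)$ with the dimension of the quantum affine module attached to $\pi$ by Schur--Weyl duality; see also \cite{Buc}. This makes (iv) computable. We use their description to show that the bound $2r$ is sharp. The same example shows that the theorem of Chan--Savin does not extend to covers with $2\lest n_\alpha<2r$: there are generic irreducible pairs with $\Ext^1\ne0$.

In \S \ref{S:GGP} we return to arbitrary degree. Each genuine cuspidal $\rho$ comes with an integer $n(\rho)$ such that $\rho\times\rho\nu^{1/n(\rho)}$ is reducible. For unitary $\rho$, let $Z(\rho,a)$ be the segment representation of length $a$ centered at $\rho$. When $\rho$ is a representation of $\wt{G}_1$, this is a theta representation.

\begin{thm}[Corollary \ref{C:GGP}] \label{T:M3}
Let $\pi=Z(\rho_1,a_1)\times\cdots\times Z(\rho_s,a_s)$ and $\pi'=Z(\rho'_1,b_1)\times\cdots\times Z(\rho'_t,b_t)$ be representations of $\wt{G}_{r+1}$ and $\wt{G}_r$. Then $\Hom_{\wt{G}_r}(\pi,\pi')\ne0$ if and only if some factors of $\pi$ can be matched bijectively with some factors of $\pi'$ so that
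\begin{enumerate}
\item[(i)] if $Z(\rho,a)$ is matched with $Z(\rho',b)$, then
$$\rho\simeq\rho',\qquad |a-b|\lest n(\rho),\qquad a-b\equiv n(\rho) \bmod 2;$$
\item[(ii)] every unmatched factor $Z(\rho,a)$, on either side, has $a\lest n(\rho)$.
\end{enumerate}
If there is no such matching, then all Ext groups vanish.
\end{thm}

For $n=1$ this is the relevance condition of \cite{GGP} for parameters trivial on the Deligne ${\rm SL}_2$.

In \S \ref{S:rmk} we carry the projectivity over to Kazhdan--Patterson covers and say what we have not proved.

\section{Segments, derivatives and homology} \label{S:pre}

\subsection{The covers} \label{SS:cov}
Savin's cover $\wt{G}_r$ is the preimage of the Siegel Levi subgroup in Matsumoto's $n$-fold cover of $\Sp_{2r}(F)$. We put $\wt{G}_0=\mu_n$, and call $r$ the degree of a representation of $\wt{G}_r$.

The groups $\Sp_{2a}(F)$ are perfect. Hence the preimages of the two factors of $\Sp_{2a}\times\Sp_{2b}$ commute, and each is identified in a unique way with the cover of that factor. It follows that the preimage of $G_a\times G_b$ is $(\wt{G}_a\times\wt{G}_b)/\mu_n$, and that conjugation by block permutation matrices respects these identifications. So we have the usual normalized parabolic induction $\pi_1\times\pi_2$ and normalized Jacquet functors $r_{a,b}$.

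Conjugation by the standard Weyl element of $\Sp_{2r}$ gives an automorphism $\theta$ of $\wt{G}_r$. It lies over $g\mapsto{}^tg^{-1}$, fixes $\mu_n$, and is compatible with blocks. Thus
\begin{equation} \label{E:theta}
(\pi_1\times\pi_2)^\theta\simeq\pi_2^\theta\times\pi_1^\theta,\qquad (\pi\nu^z)^\theta=\pi^\theta\nu^{-z},
\end{equation}
and $\theta$ reverses the two factors of a Jacquet module in the same way.

We use the general theory for finite central extensions: the geometric lemma, the Bernstein decomposition and center, Casselman's criterion and the Langlands classification; see \cite{BZ,Ber,BJ,FP}. Cuspidal representations are always irreducible. The cuspidal support $\supp(\pi)$ of an irreducible $\pi$ is a multiset. All Ext groups between irreducible representations with different supports vanish, and the same holds on Levi subgroups. For cuspidal $\rho$, the exponent $e(\rho)$ is the real number such that $\rho\nu^{-e(\rho)}$ is unitary. Everything below applies equally to anti-genuine representations.

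\subsection{Segments}
We quote the analogue for $\wt{G}_r$ of Zelevinsky's theory \cite{Zel}.

\begin{prop} \label{P:seg}
To each genuine cuspidal $\rho$ of degree $k$ is attached an integer $n(\rho)$, unchanged by unramified twists and by contragredients, such that
\begin{equation} \label{E:nrho}
n_\alpha/k\lest n(\rho)\lest n_\alpha
\end{equation}
and the following hold with $\nu_\rho:=\nu^{1/n(\rho)}$.
\begin{enumerate}
\item[(i)] For cuspidal $\rho'$, the product $\rho\times\rho'$ is reducible if and only if $\rho'\simeq\rho\nu_\rho^{\pm1}$. Otherwise $\rho\times\rho'\simeq\rho'\times\rho$.
\item[(ii)] For a segment $\Delta=(\rho,\rho\nu_\rho,\dots,\rho\nu_\rho^{a-1})$, the product of its terms has a unique irreducible subrepresentation $Z(\Delta)$, and $Z(\Delta)^\vee\simeq Z(\Delta^\vee)$. The non-zero Jacquet modules $r_{j,ak-j}Z(\Delta)$ are the representations $Z(\Delta')\boxtimes Z(\Delta'')$, where $\Delta$ is cut into an initial part $\Delta'$ and a final part $\Delta''$.
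\item[(iii)] Let $\mfr{m}=\Delta_1+\dots+\Delta_s$ be a multisegment, ordered so that no segment precedes a later one. Then $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ has a unique irreducible subrepresentation $Z(\mfr{m})$. It depends only on $\mfr{m}$ and is a quotient of the product in the reverse order. If no two segments are linked, the product is irreducible.
\item[(iv)] $Z(\Delta)$ is generic if and only if $a\lest n(\rho)$.
\end{enumerate}
\end{prop}

These facts come from Zou's description of the Hecke algebras of simple types and of their Gelfand--Graev modules \cite{Zou1,Zou2}. There $n(\rho)=n/\gcd(n,2l)$ for a certain divisor $l$ of $k$, which gives \eqref{E:nrho}. See \cite{GWZ} for an account of the classification, and \cite{KLZ} for Kazhdan--Patterson covers. In the Iwahori block, (i)--(iii) already follow from Savin's isomorphism of Hecke algebras \cite{Sav}, and (iv) has the following precise form.

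\begin{eg} \label{E:binom}
Let $\rho$ be an unramified representation of $\wt{G}_1$, so that $n(\rho)=n_\alpha$, and let $\Delta$ have length $a$. The Iwahori-fixed vectors of $Z(\Delta)$ form a line, on which the finite Hecke algebra acts by its trivial character. By \cite[Theorem 5.18]{GGK1} and \cite[\S 2]{GGK2}, the Iwahori component of the Gelfand--Graev representation is a direct sum over the $S_a$-orbits in $(\Z/n_\alpha\Z)^a$. Each summand is induced from the sign character of the Hecke algebra of a stabilizer. Only the free orbits contribute to $w(Z(\Delta))$, so
\begin{equation} \label{E:wZ}
w(Z(\Delta))=\binom{n_\alpha}{a}.
\end{equation}
Under Schur--Weyl duality this is the dimension of $\bigwedge^a\C^{n_\alpha}$.
\end{eg}

Two multisets $S_1,S_2$ of cuspidal representations are called \emph{apart} if, for each $\rho\in S_1$, none of $\rho,\rho\nu_\rho,\rho\nu_\rho^{-1}$ lies in $S_2$.

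\begin{lm} \label{L:apart}
Let $S_1,S_2$ be apart. If $\sigma_1,\sigma_2$ are irreducible with supports $S_1,S_2$, then $\sigma_1\times\sigma_2$ is irreducible and isomorphic to $\sigma_2\times\sigma_1$. Every irreducible representation with support $S_1+S_2$ has this form.
\end{lm}
\begin{proof}
An irreducible $\pi$ with support $S_1+S_2$ embeds in a product of cuspidal representations. By Proposition \ref{P:seg} (i) we may put the members of $S_1$ first. So a Jacquet module of $\pi$ has an irreducible quotient $\sigma_1'\boxtimes\sigma_2'$ with supports $(S_1,S_2)$, and $\pi\hookrightarrow\sigma'_1\times\sigma'_2$.

By the geometric lemma, the Jacquet module of $\sigma_1\times\sigma_2$ has exactly one constituent with supports $(S_1,S_2)$, namely $\sigma_1\boxtimes\sigma_2$. The same holds for $\sigma_2\times\sigma_1$. Applying the first paragraph to the constituents of these two products gives the lemma.
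\end{proof}

\subsection{Derivatives}
Let $P_m=G_{m-1}\ltimes V_m$ be the mirabolic subgroup of $G_m$, and $\wt{P}_m$ its preimage. With $\ind$ denoting unnormalized compact induction, the Bernstein--Zelevinsky functors are
$$\Psi^-\tau=\nu^{-1/2}\tau_{V_m},\qquad \Phi^-\tau=\nu^{-1/2}\tau_{V_m,\psi},$$
$$\Psi^+\sigma=\nu^{1/2}\sigma,\qquad \Phi^+\tau=\ind_{\wt{P}_{m-1}V_m}^{\wt{P}_m}(\nu^{1/2}\tau\otimes\psi).$$
For anti-genuine representations we use $\psi^{-1}$ instead of $\psi$. The derivatives are $\tau^{(k)}=\Psi^-(\Phi^-)^{k-1}\tau$. For a representation $\pi$ of $\wt{G}_m$ we put $\pi^{(0)}=\pi$, and we have
\begin{equation} \label{E:der}
\pi^{(k)}=(r_{m-k,k}\pi)_{U_k,\psi}.
\end{equation}
If $\pi$ has finite length, so does $\pi^{(k)}$, and $\dim\pi^{(m)}=w(\pi)$.

We need the following results from \cite[\S 3, 4.13, 4.14]{BZ}. Their proofs use only the geometric lemma and Fourier analysis on unipotent subgroups. They therefore apply to $\wt{G}_m$, in view of \S \ref{SS:cov}; compare \cite[\S I.5]{KP} and \cite{GWZ}.
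\begin{enumerate}
\item[(D1)] A representation $\tau$ of $\wt{P}_m$ has a filtration $\tau=\tau_1\supset\dots\supset\tau_m\supset\tau_{m+1}=0$ with $\tau_2=\Phi^+\Phi^-\tau$ and
$$\tau_k/\tau_{k+1}\simeq(\Phi^+)^{k-1}\Psi^+\tau^{(k)}.$$
\item[(D2)] $(\sigma\times\pi)^{(k)}$ has a filtration with quotients $\sigma^{(i)}\times\pi^{(k-i)}$, $0\lest i\lest k$.
\item[(D3)] Let $\pi$ have degree $b$ and let $a\gest1$. There is an exact functor $\tau\mapsto\tau\mix\pi$ from representations of $\wt{P}_a$ to those of $\wt{P}_{a+b}$, such that $(\tau\mix\pi)^{(k)}$ has a filtration with quotients $\tau^{(i)}\times\pi^{(k-i)}$, $1\lest i\lest k$. For $\sigma$ of degree $a$, there is an embedding
$$(\sigma|_{\wt{P}_a})\mix\pi\hookrightarrow(\sigma\times\pi)|_{\wt{P}_{a+b}}$$
whose cokernel has $k$-th derivative $\sigma\times\pi^{(k)}$.
\end{enumerate}

The function $w$ is additive and invariant under twists, and it is multiplicative by (D2). Moreover
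\begin{equation} \label{E:wdual}
w(\pi^\vee)=w(\pi).
\end{equation}
Indeed, this is clear for unitary $\pi$, whose contragredient is its complex conjugate. The general case follows, since products of twists of square-integrable representations span the Grothendieck group.

\subsection{Homology}
It is convenient to replace $\pi'$ by the anti-genuine representation $\xi=(\pi')^\vee$. The tensor product of a genuine and an anti-genuine representation descends to the linear group. Writing $H_i$ for the derived functors of coinvariants on smooth representations, we have
\begin{equation} \label{E:ExtH}
\Ext^i_{\wt{G}_r}(\pi,\xi^\vee)\simeq H_i(G_r,\pi\otimes\xi)^*.
\end{equation}
Shapiro's lemma reads $H_i(G,\ind_H^GV)=H_i(H,V\otimes\delta_G\delta_H^{-1})$, where $\delta=|\det{\rm Ad}|$. Coinvariants under unipotent groups are exact. For representations $\sigma,\sigma'$ of $\wt{G}_j$ and $\tau,\tau'$ of $\wt{P}_m$, one genuine and one anti-genuine in each pair, put
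$$\{\sigma,\sigma'\}_*:=H_*(G_j,\nu^{1/2}\sigma\otimes\sigma'),\qquad h_*(\tau,\tau'):=H_*(P_m,\nu^{-1/2}\tau\otimes\tau').$$

\begin{lm} \label{L:layer}
\begin{enumerate}
\item[(i)] For representations $\tau,\tau'$ of $\wt{P}_m$,
$$h_*(\tau_k/\tau_{k+1},\tau')\simeq\{\tau^{(k)},\tau'^{(k)}\}_*.$$
\item[(ii)] For a genuine representation $\tau$ of $\wt{P}_{r+1}$ and an anti-genuine representation $\xi$ of $\wt{G}_r$,
$$H_*(G_r,\tau_2\otimes\xi)\simeq h_*(\Phi^-\tau,\xi|_{\wt{P}_r}),$$
$$H_*(G_r,(\tau_k/\tau_{k+1})\otimes\xi)\simeq\{\tau^{(k)},\xi^{(k-1)}\}_*.$$
\end{enumerate}
\end{lm}
\begin{proof}
We have $\delta_{P_m}=\nu$ and $\delta_{P_{m-1}V_m}=\nu^2$. Shapiro's lemma, followed by taking coinvariants under $V_m$, gives
$$h_*(\Phi^+\beta,\tau')\simeq h_*(\beta,\Phi^-\tau'),\qquad h_*(\Psi^+\sigma,\tau')\simeq\{\sigma,\Psi^-\tau'\}_*.$$
This proves (i). As representations of $\wt{G}_r$ we have $\Psi^+\sigma=\nu^{1/2}\sigma$ and $\Phi^+\beta=\ind_{\wt{P}_r}^{\wt{G}_r}(\nu^{1/2}\beta)$. Hence $H_*(G_r,\Phi^+\beta\otimes\xi)\simeq h_*(\beta,\xi|_{\wt{P}_r})$, and (ii) follows from the two identities above.
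\end{proof}

\section{A deformation principle and standard modules} \label{S:def}

In this section all representations of the groups $\wt{G}_j$ have finite length.

\subsection{Heads and tails}
For $\pi$ of degree $m$, consider the irreducible constituents $\sigma_1\boxtimes\sigma_2$ of the modules $r_{j,m-j}\pi$, $0\lest j\lest m$. Let $\Hd(\pi)$ be the set of non-empty multisets which occur as $\supp(\sigma_1)$. Let $\Tl(\pi)$ be the set of those which occur as $\supp(\sigma_2)$. By \eqref{E:der},
\begin{equation} \label{E:Hder}
\Hd(\pi^{(k)})\subset\Hd(\pi).
\end{equation}
By the geometric lemma, a member of $\Hd(\pi_1\times\pi_2)$ is a member of $\Hd(\pi_1)$, a member of $\Hd(\pi_2)$, or a sum of one of each. The same holds for $\Tl$.

\begin{dfn}
A pair $(\pi,\xi)$, with $\pi$ genuine and $\xi$ anti-genuine of arbitrary degrees, is called
\begin{enumerate}
\item[(i)] \emph{head-free} if $\nu^{1/2}S\ne(S')^\vee$ for all $S\in\Hd(\pi)$ and $S'\in\Hd(\xi)$;
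\item[(ii)] \emph{tail-free} if $\nu^{-1/2}S\ne(S')^\vee$ for all $S\in\Tl(\pi)$ and $S'\in\Tl(\xi)$.
\end{enumerate}
\end{dfn}

Both conditions are symmetric in $\pi$ and $\xi$. By \eqref{E:theta}, the pair $(\pi,\xi)$ is tail-free if and only if $(\pi^\theta,\xi^\theta)$ is head-free. By \eqref{E:Hder}, a head-free pair stays head-free when its members are replaced by derivatives.

\begin{lm} \label{L:van}
Let $(\sigma,\xi)$ be head-free, with $\sigma$ of positive degree. Then $\{\sigma\times\sigma_0,\xi\}_*=0$ for every $\sigma_0$ of the appropriate degree. The same holds with the words genuine and anti-genuine exchanged.
\end{lm}
\begin{proof}
Let $a,b$ be the degrees of $\sigma,\sigma_0$. Shapiro's lemma gives
$$\{\sigma\times\sigma_0,\xi\}_*\simeq H_*\big(G_a\times G_b,\ (\nu^{1/2}\sigma\boxtimes\nu^{1/2}\sigma_0)\otimes r_{a,b}\xi\big).$$
On the first factor, no constituent of $\nu^{1/2}\sigma$ has the same support as a constituent of $(r_{a,b}\xi)^\vee$. So the homology vanishes, by \eqref{E:ExtH} for the Levi subgroup.
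\end{proof}

For $\pi$ genuine of degree $r+1$ and $\xi$ anti-genuine of degree $r$, we abbreviate
$$H_*(\pi,\xi):=H_*(G_r,\pi\otimes\xi).$$
We say that $(\pi,\xi)$ is \emph{regular} if $\dim H_0(\pi,\xi)=w(\pi)w(\xi)$ and $H_i(\pi,\xi)=0$ for $i>0$. By \eqref{E:wdual} and \eqref{E:ExtH}, this is the law \eqref{E:law} for $\pi'=\xi^\vee$.

\emph{A head-free pair is regular.} Indeed, by Lemmas \ref{L:layer} and \ref{L:van} only the layer $k=r+1$ of (D1) has homology, and it contributes $\pi^{(r+1)}\otimes\xi^{(r)}$ in degree zero.

\subsection{Twisting one factor}

\begin{prop} \label{P:def}
Let $z\in\C$, and let $\sigma,\tau$ have positive degree.
\begin{enumerate}
\item[(i)] If $(\sigma,\xi)$ and $(\sigma\nu^z,\xi)$ are head-free, then
$$H_*(\sigma\times\pi_0,\xi)\simeq H_*(\sigma\nu^z\times\pi_0,\xi).$$
\item[(ii)] If $(\pi,\tau)$ and $(\pi,\tau\nu^z)$ are tail-free, then
$$H_*(\pi,\xi_0\times\tau)\simeq H_*(\pi,\xi_0\times\tau\nu^z).$$
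\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $a$ be the degree of $\sigma$, and put $\Sigma_a:=(\Phi^+)^{a-1}\Psi^+(\iota)$. The last term of the filtration (D1) of $\sigma|_{\wt{P}_a}$ is $\Sigma_a^{\oplus w(\sigma)}$. The quotient by it has the same derivatives as $\sigma$ in orders less than $a$, and has zero $a$-th derivative. So (D3) gives an exact sequence of representations of $\wt{P}_{r+1}$
\begin{equation} \label{E:seq}
0\longrightarrow(\Sigma_a\mix\pi_0)^{\oplus w(\sigma)}\longrightarrow\sigma\times\pi_0\longrightarrow C\longrightarrow0,
\end{equation}
where each $C^{(k)}$ has a filtration with quotients $\sigma^{(i)}\times\pi_0^{(k-i)}$, $0\lest i<a$.

Each such $\sigma^{(i)}$ has positive degree, and $(\sigma^{(i)},\xi^{(k-1)})$ is head-free. By Lemmas \ref{L:van} and \ref{L:layer} (ii), $H_*(G_r,C\otimes\xi)=0$. Therefore
$$H_*(\sigma\times\pi_0,\xi)\simeq H_*\big(G_r,(\Sigma_a\mix\pi_0)\otimes\xi\big)^{\oplus w(\sigma)}.$$
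The right hand side depends on $\sigma$ only through $a$ and $w(\sigma)$. These are the same for $\sigma\nu^z$, which proves (i).

(ii) The automorphism $\theta$ preserves $\wt{G}_r\subset\wt{G}_{r+1}$. After applying it, it suffices to show the following: if $(\pi,\tau)$ is head-free, then $H_*(\pi,\tau\times\xi_0)$ depends on $\tau$ only through its degree $a$ and $w(\tau)$.

By Lemma \ref{L:van} we have $\{\pi^{(1)},\tau\times\xi_0\}_*=0$. So Lemma \ref{L:layer} (ii) gives
$$H_*(\pi,\tau\times\xi_0)\simeq h_*\big(\Phi^-\pi,(\tau\times\xi_0)|_{\wt{P}_r}\big).$$
Now take the anti-genuine version of \eqref{E:seq} for $\tau\times\xi_0$, with first term $(\Sigma'_a\mix\xi_0)^{\oplus w(\tau)}$ and cokernel $C'$. As before, $\{\pi^{(k+1)},C'^{(k)}\}_*=0$ for all $k\gest1$. Hence $h_*(\Phi^-\pi,C')=0$ by Lemma \ref{L:layer} (i), and
$$H_*(\pi,\tau\times\xi_0)\simeq h_*(\Phi^-\pi,\Sigma'_a\mix\xi_0)^{\oplus w(\tau)},$$
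as required.
\end{proof}

\begin{prop} \label{P:peel}
Let $\pi=\sigma_1\times\dots\times\sigma_s$ and $\xi=\tau_1\times\dots\times\tau_t$ have degrees $r+1$ and $r$, with irreducible factors of positive degree. Assume that for all $1\lest u\lest s$ and $1\lest v\lest t$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $(\sigma_u,\ \tau_1\times\dots\times\tau_v)$ is head-free;
\item[(b)] $(\sigma_u\times\dots\times\sigma_s,\ \tau_v)$ is tail-free.
\end{enumerate}
Then $(\pi,\xi)$ is regular.
\end{prop}
\begin{proof}
Call two irreducible genuine representations \emph{unrelated} if no member of the support of one is a twist by a real power of $\nu$ of a member of the support of the other. Unrelated representations commute under $\times$, by Lemma \ref{L:apart}. For given $\sigma,\sigma'$, the representations $\sigma\nu^{z}$ and $\sigma'$ are unrelated for all but countably many purely imaginary $z$. So we can choose successively unramified twists $\sigma_u^\circ$ of $\sigma_u$ and $\tau_v^\circ$ of $\tau_v$ such that each $\sigma_u^\circ$ and each $(\tau_v^\circ)^\vee$ is unrelated to every other entry in the list of all $\sigma_u,\sigma_u^\circ,\tau_v^\vee,(\tau_v^\circ)^\vee$.

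For $1\lest u\lest s+1$ and $0\lest v\lest t$, put
$$\pi[u]=\sigma_u\times\dots\times\sigma_s\times\sigma_1^\circ\times\dots\times\sigma_{u-1}^\circ,$$
$$\xi[v]=\tau_{v+1}^\circ\times\dots\times\tau_t^\circ\times\tau_1\times\dots\times\tau_v.$$
Let $u\lest s$ and $v\gest1$, and suppose that (a) holds. A member of $\Hd(\xi[v])$ either lies in $\Hd(\tau_1\times\dots\times\tau_v)$ or meets the support of a twisted factor. So $(\sigma_u,\xi[v])$ is head-free. The pair $(\sigma_u^\circ,\xi[v])$ is head-free by the choice of $\sigma_u^\circ$. Apply Proposition \ref{P:def} (i), and then move $\sigma_u^\circ$ to the right. This gives
$$H_*(\pi[u],\xi[v])\simeq H_*(\pi[u+1],\xi[v]).$$
If (b) holds, Proposition \ref{P:def} (ii) gives in the same way
$$H_*(\pi[u],\xi[v])\simeq H_*(\pi[u],\xi[v-1]).$$

Starting from $(u,v)=(1,t)$, we reach a pair with $u=s+1$ or $v=0$. All factors on one side are then twisted, so that pair is head-free, hence regular. Finally $w(\pi[u])=w(\pi)$ and $w(\xi[v])=w(\xi)$.
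\end{proof}

\subsection{Standard modules}
For a non-empty multiset $S$ of cuspidal representations, let $e(S)$ be the mean of their exponents, weighted by degree. For irreducible $\sigma$ put $e(\sigma)=e(\supp(\sigma))$. By a standard module we mean a product $\sigma_1\times\dots\times\sigma_s$ of essentially square-integrable representations with $e(\sigma_1)\gest\dots\gest e(\sigma_s)$.

\begin{thm} \label{T:std}
Let $\pi=\sigma_1\times\dots\times\sigma_s$ be a genuine standard module of $\wt{G}_{r+1}$ and $\xi=\tau_1\times\dots\times\tau_t$ an anti-genuine standard module of $\wt{G}_r$. Then \eqref{E:law} holds for $\pi$ and $\pi'=\xi^\vee$.
\end{thm}
\begin{proof}
If $\sigma$ is essentially square-integrable, Casselman's criterion gives $e(S)\gest e(\sigma)$ for $S\in\Hd(\sigma)$, and $e(S)\lest e(\sigma)$ for $S\in\Tl(\sigma)$. Hence $e\gest e(\tau_v)$ on $\Hd(\tau_1\times\dots\times\tau_v)$, and $e\lest e(\sigma_u)$ on $\Tl(\sigma_u\times\dots\times\sigma_s)$.

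An equality $\nu^{\pm1/2}S=(S')^\vee$ forces $e(S)+e(S')=\mp1/2$. So in Proposition \ref{P:peel}, condition (a) holds if $e(\sigma_u)+e(\tau_v)>-1/2$, and (b) holds if $e(\sigma_u)+e(\tau_v)<1/2$. One of these inequalities is always true.
\end{proof}

\section{Stability and projective restriction} \label{S:stab}

\subsection{The width of a representation}
Let $\pi$ be irreducible. By Lemma \ref{L:apart} we can write $\pi=\sigma_1\times\dots\times\sigma_s$, where the $\sigma_u$ are irreducible, their supports are pairwise apart, and the set underlying each support is a segment. The factors may be put in any order. Let $e^+(\sigma_u)$ and $e^-(\sigma_u)$ be the largest and smallest exponents in $\supp(\sigma_u)$.

\begin{dfn}
The \emph{width} of $\pi$ is $\wid(\pi):=\max_u\big(e^+(\sigma_u)-e^-(\sigma_u)\big)$.
\end{dfn}

Suppose that $\pi$ has degree $m$, and that one of these segments has $a$ terms of degree $k$. Then $ak\lest m$, and \eqref{E:nrho} gives $(a-1)/n(\rho)\lest(a-1)k/n_\alpha$. Thus
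\begin{equation} \label{E:wd}
\wid(\pi)\lest\frac{m-1}{n_\alpha}.
\end{equation}

\begin{prop} \label{P:wd}
Let $\pi\in\Irr_\iota(\wt{G}_{r+1})$ and $\pi'\in\Irr_\iota(\wt{G}_r)$. If $\wid(\pi)+\wid(\pi')<1$, then \eqref{E:law} holds.
\end{prop}
\begin{proof}
Factor $\pi=\sigma_1\times\dots\times\sigma_s$ and $\xi=(\pi')^\vee=\tau_1\times\dots\times\tau_t$ as above. Choose the orders so that
$$e^+(\sigma_1)\gest\dots\gest e^+(\sigma_s),\qquad e^-(\tau_1)\gest\dots\gest e^-(\tau_t).$$
We check the hypothesis of Proposition \ref{P:peel}. All exponents in the supports of $\tau_1,\dots,\tau_v$ are at least $e^-(\tau_v)$. So (a) holds if
$$e^-(\sigma_u)+e^-(\tau_v)>-1/2.$$
All exponents in the supports of $\sigma_u,\dots,\sigma_s$ are at most $e^+(\sigma_u)$. So (b) holds if
$$e^+(\sigma_u)+e^+(\tau_v)<1/2.$$
If both inequalities failed, subtracting would give $\wid(\pi)+\wid(\pi')\gest1$.
\end{proof}

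\subsection{Projectivity}
We pass from the vanishing of Ext to projectivity as in \cite{CS1,CS2}.

\begin{lm} \label{L:proj}
Let $\pi$ be a genuine representation of $\wt{G}_{r+1}$ of finite length. Then every Bernstein component of $\pi|_{\wt{G}_r}$ is finitely generated. If $\Ext^1_{\wt{G}_r}(\pi,\pi')=0$ for all $\pi'\in\Irr_\iota(\wt{G}_r)$, then $\pi|_{\wt{G}_r}$ is projective.
\end{lm}
\begin{proof}
We first treat the Gelfand--Graev representation $\Gamma_m=\ind_{\mu_nU_m}^{\wt{G}_m}(\iota\otimes\psi)$. Write $U=U_m$, let $T$ be the diagonal torus, and let $K_0$ be the standard maximal compact subgroup of $G_m$. Let $K\subset K_0$ be a principal congruence subgroup. As $K$ is a pro-$p$ group and $p\nmid n$, it lifts uniquely, and the lift is normal in $\wt{K}_0$. Let $e_K$ be its idempotent.

For $g\in\wt{G}_m$, let $f_g\in\Gamma_m^K$ be the image of $\delta_g*e_K$ under averaging on the left against $(\iota\otimes\psi)^{-1}$. The functions $f_{tk}=f_t*\delta_k$, with $t\in\wt{T}$ and $k\in\wt{K}_0$, span $\Gamma_m^K$. We have $f_t=0$ unless $\psi$ is trivial on $t(U\cap K)t^{-1}$. The elements $t$ with this property form a set $t_0\wt{T}^+$, where $\wt{T}^+$ consists of the $a$ with $a(U\cap K)a^{-1}\subset U\cap K$. For such $a$, the Iwahori factorization of $K$ gives
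$$e_K*\delta_a*e_K=e_{U\cap K}*\delta_a*e_K,$$
and therefore $f_{t_0}*(e_K*\delta_a*e_K)=f_{t_0a}$. So $\Gamma_m^K$ is a cyclic Hecke module. Since $K$ is arbitrary, every Bernstein component of $\Gamma_m$ is finitely generated.

By (D1) and induction in stages, $\pi|_{\wt{G}_r}$ has a finite filtration with quotients $\nu^{1/2}\pi^{(k)}\times\Gamma_{k-1}$. Parabolic induction preserves finite generation \cite{Ber}. Only finitely many components of a Levi subgroup contribute to a given component of $\wt{G}_r$. This proves the first assertion.

A Bernstein component is the category of modules over an algebra $A$ which is finite over its Noetherian center \cite{Ber}. Let $M$ be a finitely generated $A$-module such that $\Ext^1_A(M,S)=0$ for all simple $S$. After completion at a maximal ideal of the center, $M$ has a projective cover $P\to M$. Its kernel $N$ lies in the radical of $P$, so $\Hom(N,S)\simeq\Ext^1(M,S)=0$ for all simple $S$. Thus $N=0$. All completions of $M$ are therefore projective, and so is $M$.
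\end{proof}

\subsection{Theta representations below the bound}

\begin{prop} \label{P:sharp}
If $n_\alpha\lest2r-1$, there are irreducible Iwahori-spherical $\pi,\pi'$ with
$$\dim\Hom_{\wt{G}_r}(\pi,\pi')>w(\pi)w(\pi'),\qquad\Ext^1_{\wt{G}_r}(\pi,\pi')\ne0.$$
If moreover $n_\alpha\gest2$, both can be chosen generic.
\end{prop}
\begin{proof}
Write $n_\alpha=i+j$ with $0\lest i\lest r$ and $0\lest j\lest r-1$. If $n_\alpha\gest2$, we can and do take $i,j\gest1$. Let $\rho$ be an unramified genuine representation of $\wt{G}_1$. Let $\Delta$ be the segment of length $i+1$ with first term $\rho\nu^{-1/2}$, and $\Delta'$ the segment of length $j+1$ with last term $\rho$. Put
$$\pi=Z(\Delta)\times\chi_1\times\dots\times\chi_{r-i},\qquad\pi'=Z(\Delta')\times\chi'_1\times\dots\times\chi'_{r-1-j}.$$
Here the $\chi$'s and $\chi'$'s are unramified twists of $\rho$ which are unrelated to $\rho$ and to each other, in the sense of the proof of Proposition \ref{P:peel}. Both products are irreducible by Lemma \ref{L:apart}. Let $\xi=(\pi')^\vee$, and let $D>0$ be the product of the dimensions of all the $\chi$'s and $\chi'$'s.

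We compute the groups $\{\pi^{(k)},\xi^{(k-1)}\}_*$ using (D2). Let $l=r+1-k$ be the degree of these derivatives. A term in which some $\chi$ or $\chi'$ survives contributes nothing. In the remaining term, the two supports to be compared are the first $l$ terms of $\nu^{1/2}\Delta$ and the last $l$ terms of $\Delta'$. The former begin with $\rho$ and the latter end with $\rho$, so they agree only if $l\lest1$.

For $l=0$, formula \eqref{E:wZ} shows that the homology lies in degree zero and has dimension
$$B:=D\binom{n_\alpha}{i+1}\binom{n_\alpha}{j+1}=w(\pi)w(\pi').$$
For $l=1$, Proposition \ref{P:seg} (ii), \eqref{E:der} and \eqref{E:wZ} show that the homology is the direct sum of
$$A:=D\binom{n_\alpha}{i}\binom{n_\alpha}{j}$$
copies of $H_*(G_1,\rho\otimes\rho^\vee)$. The block of $\rho$ is the category of modules over $\C[X^{\pm1}]$, so this last homology has dimension one in each of the degrees $0$ and $1$.

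Lemma \ref{L:layer} now gives an exact sequence
$$0\to H_1(\pi,\xi)\to\C^A\to\C^B\to H_0(\pi,\xi)\to\C^A\to0.$$
Since $B/A=ij/((i+1)(j+1))<1$, we get $H_1(\pi,\xi)\ne0$ and $\dim H_0(\pi,\xi)\gest A>B$. If $i,j\gest1$ then $B>0$, so both representations are generic.
\end{proof}

\begin{thm} \label{T:main}
Conditions {\rm (i)--(iv)} of Theorem \ref{T:M2} are equivalent. When they hold, $\Hom_{\wt{G}_r}(\pi,\pi')\ne0$ for all $\pi\in\Irr_\iota(\wt{G}_{r+1})$ and $\pi'\in\Irr_\iota(\wt{G}_r)$.
\end{thm}
\begin{proof}
Assume $n_\alpha\gest2r$. For irreducible $\pi$ and $\pi'$, the bound \eqref{E:wd} gives
$$\wid(\pi)+\wid(\pi')\lest\frac{2r-1}{n_\alpha}<1.$$
So (iii) and (iv) follow from Proposition \ref{P:wd}. Then (ii) follows from Lemma \ref{L:proj}, since an extension of projective objects is projective. Conversely, if $n_\alpha<2r$, each of (ii), (iii) and (iv) fails by Proposition \ref{P:sharp}.

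For the last assertion, note that $\pi|_{\wt{G}_r}$ has an irreducible quotient, because its components are finitely generated. By (iv), this forces $w(\pi)>0$. If $r\gest2$, the same argument with $r-1$ in place of $r$ gives $w(\pi')>0$. If $r=1$, then $w(\pi')=\dim\pi'>0$. Now apply (iv) again.
\end{proof}

\begin{eg}
Let $n_\alpha\gest2r$, and let $\Theta_{r+1}$ and $\Theta_r$ be any unramified theta representations of $\wt{G}_{r+1}$ and $\wt{G}_r$. Then
$$\dim\Hom_{\wt{G}_r}(\Theta_{r+1},\Theta_r)=\binom{n_\alpha}{r+1}\binom{n_\alpha}{r}.$$
\end{eg}

\section{Relevant pairs in arbitrary degree} \label{S:GGP}

There is no condition on $n_\alpha$ in this section. For a multisegment $\mfr{m}=\Delta_1+\dots+\Delta_s$, we consider the product $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ in two orders. We call it $\zeta^\uparrow(\mfr{m})$ if the exponents of the \emph{first} terms of the segments are non-decreasing. We call it $\zeta^\downarrow(\mfr{m})$ if the exponents of the \emph{last} terms are non-increasing. Ties may be broken arbitrarily. Taking contragredients exchanges the two orders.

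The next lemma is the familiar orthogonality of standard and costandard modules.

\begin{lm} \label{L:orth}
Let $\mfr{m},\mfr{m}'$ have the same degree. If $\mfr{m}\ne\mfr{m}'$, then $\Ext^*(\zeta^\uparrow(\mfr{m}),\zeta^\downarrow(\mfr{m}'))=0$. If $\mfr{m}=\mfr{m}'$, then $\Hom(\zeta^\uparrow(\mfr{m}),\zeta^\downarrow(\mfr{m}'))\ne0$.
\end{lm}
\begin{proof}
The second assertion follows from $\zeta^\uparrow(\mfr{m})\twoheadrightarrow Z(\mfr{m})\hookrightarrow\zeta^\downarrow(\mfr{m})$.

Suppose that some Ext group is non-zero, and write $\mfr{m}'=\Delta'_1+\dots+\Delta'_t$ in the order used for $\zeta^\downarrow(\mfr{m}')$. We use Frobenius reciprocity, the geometric lemma and Proposition \ref{P:seg} (ii). They show that each $\Delta_u$ can be cut into consecutive, possibly empty, parts $\Delta_{u,1},\dots,\Delta_{u,t}$ such that $\Delta'_v=\sum_u\Delta_{u,v}$ as multisets.

For a segment $\Lambda$, let $N_\Lambda(\mfr{m})$ be the number of segments of $\mfr{m}$ containing it. Let $x$ and $y$ be the first and last terms of $\Lambda$. If $\Lambda\subset\Delta_u$, then $x\in\Delta_{u,v}$ and $y\in\Delta_{u,v'}$ for some $v\lest v'$. The segment $\Delta'_v$ contains $x$. The exponent of its last term is at least that of the last term of $\Delta'_{v'}$, hence at least $e(y)$. So $\Lambda\subset\Delta'_v$. The map $u\mapsto v$ is injective, since $x$ occurs only once in $\Delta'_v$. This proves $N_\Lambda(\mfr{m})\lest N_\Lambda(\mfr{m}')$.

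Passing to contragredients gives the reverse inequality. The numbers $N_\Lambda$ determine a multisegment, so $\mfr{m}=\mfr{m}'$.
\end{proof}

\begin{dfn}
An \emph{upper truncation} of $\mfr{m}$ is obtained by deleting at most $n(\rho)$ final terms from each segment $(\rho,\rho\nu_\rho,\dots)$, and discarding empty segments. A \emph{lower truncation} is defined in the same way with initial terms. The pair $(\mfr{m},\mfr{m}')$ is \emph{relevant} if $\nu^{1/2}\mfr{n}=\mfr{n}'$ for some upper truncation $\mfr{n}$ of $\mfr{m}$ and some lower truncation $\mfr{n}'$ of $\mfr{m}'$.
\end{dfn}

\begin{thm} \label{T:rel}
Let $\pi=\zeta^\uparrow(\mfr{m})$ and $\pi'=\zeta^\downarrow(\mfr{m}')$ have degrees $r+1$ and $r$. If $(\mfr{m},\mfr{m}')$ is relevant, then $\Hom_{\wt{G}_r}(\pi,\pi')\ne0$. If it is not, then $\Ext^*_{\wt{G}_r}(\pi,\pi')=0$.
\end{thm}
\begin{proof}
Put $\xi=(\pi')^\vee$. Upper truncation does not change first terms. So by (D2), \eqref{E:der} and Proposition \ref{P:seg} (ii), (iv), the derivative $\pi^{(k)}$ has a finite filtration with quotients $\zeta^\uparrow(\mfr{n})$. Here $\mfr{n}$ runs, with positive multiplicities, over all upper truncations of $\mfr{m}$ of degree $r+1-k$. Likewise $\xi^{(k-1)}$ has a finite filtration with quotients $\zeta^\downarrow(\mfr{n}')^\vee$, where $\mfr{n}'$ runs over all lower truncations of $\mfr{m}'$ of that degree.

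Call two such quotients \emph{matched} if $\nu^{1/2}\mfr{n}=\mfr{n}'$. By Lemma \ref{L:orth}, the pairing $\{\ ,\ \}_*$ vanishes on unmatched quotients, and $\{\ ,\ \}_0$ is non-zero on matched ones. Lemma \ref{L:layer} now gives the second assertion.

Assume that $(\mfr{m},\mfr{m}')$ is relevant, and take the least $k$ for which matched quotients exist. Write the two filtrations as
$$\pi^{(k)}=X_0\supset X_1\supset\cdots,\qquad\xi^{(k-1)}=Y_0\supset Y_1\supset\cdots.$$
Choose matched quotients $X_c/X_{c+1}$ and $Y_d/Y_{d+1}$ with $c+d$ minimal. They are the only matched pair with indices $c'\lest c$ and $d'\lest d$. Hence
$$\{X_0/X_{c+1},Y_0/Y_{d+1}\}_0\simeq\{X_c/X_{c+1},Y_d/Y_{d+1}\}_0\ne0.$$
As $H_0$ is right exact, $\{\pi^{(k)},\xi^{(k-1)}\}_0\ne0$.

Let $\pi_1\supset\pi_2\supset\cdots$ be the filtration (D1). By the choice of $k$, the representation $(\pi/\pi_k)\otimes\xi$ has no homology. So
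$$H_0\big(G_r,(\pi/\pi_{k+1})\otimes\xi\big)\simeq\{\pi^{(k)},\xi^{(k-1)}\}_0\ne0.$$
This is a quotient of $H_0(\pi,\xi)$, which completes the proof.
\end{proof}

For unitary cuspidal $\rho$, the representation $Z(\rho,a)$ is attached to the segment from $\rho\nu_\rho^{(1-a)/2}$ to $\rho\nu_\rho^{(a-1)/2}$.

\begin{cor} \label{C:GGP}
Let $\pi,\pi'$ be as in Theorem \ref{T:M3}. They are irreducible. If there is a matching satisfying {\rm (i)} and {\rm (ii)} of that theorem, then $\Hom_{\wt{G}_r}(\pi,\pi')\ne0$. Otherwise $\Ext^*_{\wt{G}_r}(\pi,\pi')=0$.
\end{cor}
\begin{proof}
Two centered segments are never linked. So the products are irreducible and independent of the order, and Theorem \ref{T:rel} applies.

In a relevant pair of truncations, each segment either disappears or leaves a non-empty part. A segment $Z(\rho,a)$ can disappear exactly when $a\lest n(\rho)$. The non-empty parts on the two sides are matched bijectively. Suppose that deleting $i$ final terms from $Z(\rho,a)$ and twisting by $\nu^{1/2}$ gives the same non-empty segment as deleting $j$ initial terms from $Z(\rho',b)$. Comparing the first and last terms, this means
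$$\rho\simeq\rho',\qquad 2i=n(\rho)+a-b,\qquad2j=n(\rho)+b-a,\qquad a+b>n(\rho).$$
Such $i,j$ are integers between $0$ and $n(\rho)$ exactly when (i) holds. The last inequality can be dropped, because two factors with $a+b\lest n(\rho)$ may be left unmatched.
\end{proof}

\section{Some remarks} \label{S:rmk}

First, projectivity also holds for the $n$-fold Kazhdan--Patterson covers \cite{KP}, provided that $p\nmid2n$, $\mu_{2n}\subset F$ and $n\gest2r$. To see this, let $Q$ be the quadratic form of such a cover in the sense of \cite{BD}, normalized by $Q(\alpha^\vee)=-1$. Its push-out to $\mu_{2n}$ is the $2n$-fold cover with form
$$2Q(y)=-\sum_iy_i^2+c\Big(\sum_iy_i\Big)^2$$
for some integer $c$. This differs from the $2n$-fold Savin cover by the pull-back of a cover of $\GL_1$ along the determinant. So the two covers agree over the subgroup of finite index where $\det\in F^{\times2n}$. Restrict a representation of finite length to this subgroup, induce it to the Savin cover, and apply Theorem \ref{T:M2} (ii). The claim follows, because projectivity passes to direct summands and can be tested on an open subgroup of finite index.

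Second, we have not solved the branching problem for all irreducible pairs when $n_\alpha<2r$. That range includes the linear group. In it, our results cover standard modules, the pairs in Proposition \ref{P:wd}, and the non-vanishing question for products of segment representations. We have not determined the multiplicities in Theorem \ref{T:M3}, and we have not treated products of general Speh representations there.

Finally, the arithmetic of the cover enters Proposition \ref{P:wd} and \eqref{E:wd} only through Proposition \ref{P:seg} (i) and the bound \eqref{E:nrho}. These two statements for $p\mid n$ would give \eqref{E:law} for all irreducible pairs on wild covers with $n_\alpha\gest2r$. It is also natural to ask whether restriction is projective for covers of large degree of the other Gan--Gross--Prasad pairs. We leave both questions open.

\begin{thebibliography}{GGK2}

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. (2) \textbf{172} (2010).

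\bibitem[BJ]{BJ} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. Ser. III \textbf{48} (2013).

\bibitem[Ber]{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein}, r\'edig\'e par P. Deligne, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $\mfr{p}$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977).

\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001).

\bibitem[Buc]{Buc} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

\bibitem[Ch1]{Ch1} K. Y. Chan, \emph{Homological branching law for $(\GL_{n+1}(F),\GL_n(F))$: projectivity and indecomposability}, Invent. Math. \textbf{225} (2021).

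\bibitem[Ch2]{Ch2} K. Y. Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. \textbf{783} (2022).

\bibitem[Ch3]{Ch3} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, arXiv:2104.11528.

\bibitem[Ch4]{Ch4} K. Y. Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I}, arXiv:2212.05919.

\bibitem[CS1]{CS1} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019), 731--760.

\bibitem[CS2]{CS2} K. Y. Chan and G. Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. \textbf{170} (2021), 2237--2261.

\bibitem[FP]{FP} D. Fratila and D. Prasad, \emph{Homological duality for covering groups of reductive $p$-adic groups}, Pure Appl. Math. Q. \textbf{18} (2022).

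\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. \textbf{156} (2020), 2298--2367.

\bibitem[GGK1]{GGK1} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv preprint, 2022.

\bibitem[GGK2]{GGK2} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine Gelfand--Graev functor and the quantum affine Schur--Weyl duality}, arXiv preprint, 2022.

\bibitem[GWZ]{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of $\GL$-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.

\bibitem[Gur]{Gur} M. Gurevich, \emph{On restriction of unitarizable representations of general linear groups and the non-generic local Gan--Gross--Prasad conjecture}, arXiv:1808.02640.

\bibitem[KLZ]{KLZ} E. Kaplan, E. Lapid and J. Zou, \emph{Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field}, Represent. Theory \textbf{27} (2023).

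\bibitem[KP]{KP} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984).

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque \textbf{347} (2012).

\bibitem[Pat1]{Pat1} S. P. Patel, \emph{A theorem of M{\oe}glin and Waldspurger for covering groups}, Pacific J. Math. \textbf{273} (2015).

\bibitem[Pat2]{Pat2} S. P. Patel, \emph{Branching laws for the metaplectic cover of $\GL_2$}, arXiv:1503.07337.

\bibitem[PP]{PP} S. P. Patel and D. Prasad, \emph{Restriction of representations of metaplectic $\GL_2(F)$ to tori}, arXiv:1701.02515.

\bibitem[Pra]{Pra} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem[Sav]{Sav} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. \textbf{566} (2004).

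\bibitem[Zel]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $\mfr{p}$-adic groups. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980).

\bibitem[Zou1]{Zou1} J. Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, arXiv preprint.

\bibitem[Zou2]{Zou2} J. Zou, \emph{Gelfand--Graev representation as a Hecke algebra module of simple types of a finite central cover of $\GL(r)$}, arXiv preprint.

\end{thebibliography}

\end{document}
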